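# Measures of weak non-compactness in L-embedded spaces, and a min–max theorem for JBW\*-triple preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamhalter, Kalenda, Peralta and Pfitzner proved that three standard measures of weak non-compactness coincide in preduals of JBW\*-triples. We determine exactly which L-embedded Banach spaces have this property, and show that they include noncommutative Hardy spaces and preduals of subdiagonal algebras. In JBW\*-triple preduals we sharpen the equality to a min–max theorem in which both extrema are attained. The measures are not equivalent in $C[0,1]$ or in any non-reflexive JBW\*-triple, but they coincide in $K(\ell^2)$.

## 1. Introduction

For a nonempty bounded subset $A$ of a Banach space $X$, put

$$\begin{aligned}
\omega(A)&=\inf\{r\ge0: A\subset K+rB_X\text{ for some weakly compact }K\subset X\},\\
\operatorname{wk}(A)&=\sup\{\operatorname{dist}(u,X):u\in\overline A^{w^*}\subset X^{**}\},\\
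\operatorname{wck}(A)&=\sup\{\operatorname{dist}(\operatorname{clust}_{w^*}(a_n),X):(a_n)\subset A\}.
\end{aligned}$$

Always $\operatorname{wck}\le\operatorname{wk}\le\omega$. The measures $\omega$ and $\operatorname{wk}$ are *equivalent* in $X$ if $\omega\le C\operatorname{wk}$ for some constant $C$.

The space $X$ is *L-embedded* if $X^{**}=X\oplus_1X_s$ for some subspace $X_s$. It has the *subsequence splitting property* (SSP) if, for each $\varepsilon>0$, every bounded sequence has a subsequence of the form $y_n+z_n$, where $(y_n)$ converges weakly and

$$\Big\|\sum\alpha_nz_n\Big\|\ge(1-\varepsilon)\sum|\alpha_n|\|z_n\|\tag{1}$$

for all finitely supported scalar sequences.

### Known results

The equality $\omega=\operatorname{wk}=\operatorname{wck}$ holds in $c_0(\Gamma)$ and $L^1(\mu)$ [KKS], and in spaces of nuclear operators between reflexive $\ell^p$-spaces [HK]. The main theorem of [HKPP] proves it for preduals of JBW\*-triples. These preduals are L-embedded (see [HKPP, §5]) and have the SSP [PP].

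By [HKPP, Proposition 5.1], an L-embedded space satisfying the equality has the SSP. The converse is proved there under an additional hypothesis, that $\omega$ is determined by countable subsets in a strong sense. Verifying that hypothesis is the main work of [HKPP] and relies on Jordan theory. The proof gives no formula for $\omega$, and the paper ends with five questions, numbered 12.1–12.5. For duals of C\*-algebras, related estimates up to a multiplicative constant appear in [Kr].

Kalenda's 2025 paper [K] lists the same positive results and recalls specially constructed L-embedded spaces in which equivalence fails. It records as open whether equivalence fails in any classical Banach space.

### New results

The first theorem removes both the algebraic structure and the additional hypothesis.

**Theorem A.** *An L-embedded Banach space satisfies $\omega=\operatorname{wk}=\operatorname{wck}$ if and only if it has the SSP.*

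No separability is assumed. L-embeddedness cannot be dropped, as Example 5 shows.

The second theorem strengthens the conclusion of [HKPP] in its original setting.

**Theorem B.** *Let $M$ be a JBW\*-triple, let $A\subset M_*$ be bounded, and let $c=\operatorname{wck}(A)$.*

1. *There is a weakly compact set $K$ with $A\subset K+cB_{M_*}$.*
2. *We have*
$$c=\max_{(e_n)}\ \limsup_n\ \sup_{\varphi\in A}|\varphi(e_n)|,$$
*where $(e_n)$ ranges over sequences of pairwise orthogonal tripotents.*
3. *The number $c$ also equals each of the following:*
   - (i) $\inf_{\psi\in S_{M_*},\,\delta>0}\sup\{|\varphi(x)|:\varphi\in A,\ x\in B_M,\ \|x\|_\psi<\delta\}$;
   - (ii) $\max\omega(A|_C)$, *over maximal abelian subtriples $C$;*
   - (iii) $\max\omega(A|_{M_2(e)})$, *over tripotents $e$;*
   - (iv) $\max\limsup_n\sup_{\varphi\in A}|\varphi(u_n)|$, *over decreasing weak\*-null sequences $(u_n)$ of tripotents.*

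This answers Question 12.2, with one necessary correction. The version of (i) printed there takes $\inf_\delta$ inside $\sup_\varphi$, and so vanishes on the unit vector basis of $\ell^1$. Corollary 8 gives a trace formula, answering Question 12.1.

Next, let $\mathcal A$ be a closed unital subalgebra of a von Neumann algebra $M$. Consider the condition

> (U) For every singular state $\nu$ on $M$ there is a contraction $a\in\mathcal A$ with $\nu(a)=1$ and $a^j\to0$ weak\* in $M$.

Ueda's peak set theorem [U1], as extended by Blecher and Labuschagne [BL], says that (U) holds for every maximal subdiagonal subalgebra of a $\sigma$-finite von Neumann algebra.

**Theorem C.** *Assume (U), and let $Y\subset M_*$ be a closed $\mathcal A$-bimodule. Then $\omega=\operatorname{wk}=\operatorname{wck}$ in both $Y$ and $M_*/Y$.*

This covers the predual $\mathcal A_*$ and the Hardy space $H^1_0=\mathcal A_\perp$ of every such subdiagonal algebra. In particular it covers $H^1(\mathbb T)$ and $L^1(\mathbb T)/H^1_0$.

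Finally we consider the triples themselves. Write $\omega_0$ for the first infinite ordinal.

**Theorem D.**

1. *The measures $\omega$ and $\operatorname{wk}$ are not equivalent in any space containing an isomorphic copy of $C[0,\omega_0^{\omega_0}]$. They are equivalent in a JBW\*-triple if and only if it is reflexive. For compact metrizable $T$, they are equivalent in $C(T)$ if and only if some Cantor–Bendixson derivative of $T$ of finite order is empty.*
2. *In $K(\ell^2)$ we have $\omega=\operatorname{wk}=\operatorname{wck}$.*

Thus $C[0,1]$, $\ell^\infty$ and $B(\ell^2)$ are classical counterexamples, and Questions 12.3 and 12.4 have negative answers. Question 12.5, about $K(H)$, has a positive answer for separable $H$. We do not settle its nonseparable case.

## 2. A selection principle in L-embedded spaces

In this section we regard $X$ as a real space. This changes neither L-embeddedness nor the three measures. We use three elementary facts, valid in every Banach space.

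**(F1)** The value of $\operatorname{wk}$ on a finite union is the maximum of its values on the pieces. If $A\subset D+rB_X$, then $\operatorname{wk}(A)\le\operatorname{wk}(D)+r$. Also, $\operatorname{wk}(A)=0$ exactly when $A$ is relatively weakly compact.

**(F2)** If $C\subset X$ is convex, $u\in\overline C^{w^*}$ and $x\in X$, then $\operatorname{dist}(x,C)\le\|u-x\|$. This is Hahn–Banach separation.

**(F3)** If $(z_n)$ is bounded and $\|\sum\alpha_nz_n\|\ge b\sum|\alpha_n|$ for all scalars, then every weak\* cluster point $u$ of $(z_n)$ has $\operatorname{dist}(u,X)\ge b$. Indeed, if $\|u-x\|<b$, then (F2) gives two disjointly supported convex combinations of the $z_n$ at distance less than $b$ from $x$. Their mutual distance is at least $2b$, a contradiction.

For the rest of the section $X$ is L-embedded, and $P:X^{**}\to X$ is the projection with kernel $X_s$. For $x\in X$ and $\delta>0$ define the bounded set

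$$J(x,\delta)=\{y\in X:\|x+y\|+\|x-y\|\le2\|x\|+2\delta\}.$$

These sets replace the Jordan-theoretic weakly compact sets used in [HKPP].

**Lemma 1.**

(a) *$\operatorname{wk}(J(x,\delta))\le\delta$.*

(b) *Let $Y\subset X$ be a closed subspace, $Q$ a dense subset of $Y$, and $K\subset Y$ weakly compact. For every $\delta>0$ there is $x\in Q$ with $K\subset J(x,\delta)$.*

*Proof.* (a) The defining inequality persists on the weak\* closure. If $y+s$ lies in that closure, with $y\in X$ and $s\in X_s$, then

$$2\|x\|+2\|s\|\le\|x+y\|+\|x-y\|+2\|s\|\le2\|x\|+2\delta.$$

(b) By the Davis–Figiel–Johnson–Pełczyński theorem [DFJP], there are a reflexive space $E$ and an operator $S:E\to Y$ with $K\subset S(B_E)$. Reflexive spaces are Asplund, so the continuous convex function $v\mapsto\|Sv\|$ is Fréchet differentiable at some point $v_0$. For small $t>0$, the point $x_0=Sv_0/t$ therefore satisfies

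$$\|x_0+y\|+\|x_0-y\|\le2\|x_0\|+\delta\qquad(y\in K).$$

Take $x\in Q$ with $\|x-x_0\|\le\delta/4$. ∎

The next lemma handles nonseparability. See [R] for related results on locally complemented subspaces.

**Lemma 2.** *Every separable subset of $X$ lies in a separable 1-complemented subspace. The closure of the union of an increasing sequence of 1-complemented subspaces is 1-complemented.*

*Proof.* We first show that a closed subspace $Y$ is 1-complemented whenever there is a linear contraction $T:X\to Y^{\perp\perp}$ which is the identity on $Y$.

Let $u=z+s\in Y^{\perp\perp}$ and $Tz=w+t$, with $z,w\in X$ and $s,t\in X_s$. For $y\in Y$,

$$\|y-w\|+\|t\|=\|T(y-z)\|\le\|y-z\|.$$

Fix $f\in B_{X^*}$ and $\varepsilon>0$. The convex set $\{y\in Y:|f(y)-u(f)|<\varepsilon\}$ has $u$ in its weak\* closure. By (F2) it contains some $y$ with $\|y-z\|\le\|s\|+\varepsilon$. Hence

$$|(u-w)(f)|+\|t\|\le\|s\|+2\varepsilon.$$

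Taking the supremum over $f$ and letting $\varepsilon\to0$ gives $\|z-w\|+\|s\|+\|t\|\le\|s\|$. Thus $z=Tz\in X\cap Y^{\perp\perp}=Y$. So $P(Y^{\perp\perp})\subset Y$, and $PT$ is a contractive projection onto $Y$.

By the theorem of Heinrich–Mankiewicz and Sims–Yost [SY], every separable subset of a Banach space lies in a closed separable subspace $Y$ admitting a linear norm-preserving extension operator $Y^*\to X^*$. The restriction of its adjoint to $X$ is a map $T$ as above. This proves the first assertion.

For the second, let $T$ be the pointwise weak\* limit of the given contractive projections along a free ultrafilter. ∎

**Lemma 3.** *Suppose that a point $a(F,n)\in X$ is given for each nonempty finite $F\subset X$ and each $n\in\mathbb N$. Then there are finite sets $F_1\subset F_2\subset\cdots$ and a contractive projection $R$ on $X$ such that:*

- *$R$ fixes every point $a_n:=a(F_n,n)$;*
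- *for every weakly compact $K\subset X$ and every $\delta>0$, there is $x\in\bigcup_nF_n$ with $R(K)\subset J(x,\delta)$.*

*Proof.* Start with $Y_1=\{0\}$. Given a separable 1-complemented subspace $Y_n$, choose a dense sequence $(x_{nj})_j$ in it and put $F_n=\{x_{ij}:i,j\le n\}$. By Lemma 2, choose a separable 1-complemented subspace $Y_{n+1}$ containing $Y_n$ and $a(F_n,n)$.

Again by Lemma 2, there is a contractive projection $R$ onto $Y=\overline{\bigcup Y_n}$. Since $\bigcup F_n$ is dense in $Y$, Lemma 1(b) applies to $R(K)$. ∎

**Proposition 4.** *Let $A\subset X$ be bounded.*

(a) *Let $r>0$ and $0<\rho\le\infty$. Suppose that every sequence in $A$ has a subsequence $(a_n)$ for which there is a weakly convergent sequence $(y_n)$ with $\|a_n-y_n\|\le r$ and $\|y_n\|\le\rho$. Then for every $\delta>0$ there is a bounded set $D\subset\{y:\|y\|\le\rho\}$ with*

$$\operatorname{wk}(D)\le\delta,\qquad A\subset D+rB_X.$$

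(b) *There is a sequence $(a_n)$ in $A$ such that $\liminf_k\|a_{n_k}-y_k\|\ge\operatorname{wk}(A)$ for every subsequence $(a_{n_k})$ and every weakly convergent sequence $(y_k)$.*

*Proof.* (a) For finite $F$, let $D_F$ consist of the points of $\bigcup_{x\in F}J(x,\delta)$ of norm at most $\rho$. Then $\operatorname{wk}(D_F)\le\delta$. If no $D_F$ works, choose $a(F,n)\in A\setminus(D_F+rB_X)$ and apply Lemma 3.

Take $(a_{n_k})$ and $(y_k)$ as in the hypothesis. All the points $Ry_k$ lie in one set $J(x,\delta)$ with $x\in\bigcup F_n$, and $\|Ry_k\|\le\rho$. So $Ry_k\in D_{F_{n_k}}$ for large $k$. But

$$\|a_{n_k}-Ry_k\|=\|R(a_{n_k}-y_k)\|\le r,$$

which contradicts the choice of $a_{n_k}$.

(b) We may assume $c=\operatorname{wk}(A)>0$. By (F1), the set

$$\bigcup_{x\in F}\ \bigcup_{m\le n}\Big(J(x,2^{-m-1}c)+(1-2^{-m})cB_X\Big)$$

has $\operatorname{wk}<c$. Choose $a(F,n)\in A$ outside it and apply Lemma 3. Given $(y_k)$ and $m$, all the points $Ry_k$ lie in some $J(x,2^{-m-1}c)$ with $x\in\bigcup F_n$. Hence, for large $k$,

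$$\|a_{n_k}-y_k\|\ge\|a_{n_k}-Ry_k\|>(1-2^{-m})c.\qquad∎$$

## 3. Proof of Theorem A

The necessity of the SSP is [HKPP, Proposition 5.1(c)]. Suppose conversely that $X$ is L-embedded and has the SSP.

Let $A$ be any bounded set and let $r>\operatorname{wck}(A)$. Choose $\varepsilon>0$ with $(1-\varepsilon)r>\operatorname{wck}(A)$. Every sequence in $A$ has a subsequence $a_n=y_n+z_n$ as in (1), with $\|z_n\|\to\lambda$ for some $\lambda$.

By (F3), applied to tails, all weak\* cluster points of $(z_n)$ are at distance at least $(1-\varepsilon)\lambda$ from $X$. The same then holds for $(a_n)$, so $\lambda<r$. After discarding finitely many terms we have $\|a_n-y_n\|\le r$. Proposition 4(a), with $\rho=\infty$, now gives:

> For every bounded $A$, every $r>\operatorname{wck}(A)$ and every $\delta>0$, there is a bounded $D$ with $\operatorname{wk}(D)\le\delta$ and $A\subset D+rB_X$.

Fix $A$, $r>\operatorname{wck}(A)$ and $\eta>0$. Applying this statement repeatedly, we obtain bounded sets $D_n$ with

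$$A\subset D_1+rB_X,\qquad\operatorname{wk}(D_n)<2^{-n}\eta,\qquad D_n\subset D_{n+1}+2^{-n}\eta B_X.$$

For $a\in A$, choose $d_n\in D_n$ with $\|a-d_1\|\le r$ and $\|d_n-d_{n+1}\|\le2^{-n}\eta$. Let $k(a)=\lim d_n$. Then $\|a-k(a)\|\le r+\eta$.

Moreover, $k(A)\subset D_n+2^{1-n}\eta B_X$ for every $n$. By (F1), $k(A)$ is relatively weakly compact. Thus $\omega(A)\le r+\eta$, and so $\omega(A)\le\operatorname{wck}(A)$. ∎

**Example 5.** *The space $\ell^2(\ell^1)$ has the SSP, but $\omega$ and $\operatorname{wk}$ are not equivalent in it.*

*Proof.* Let $x_n=(x_n(j))_j$ be a bounded sequence. After passing to a subsequence, for each $j$ we have $x_n(j)\to x(j)$ coordinatewise and $\|x_n(j)-x(j)\|_1\to c_j$, where $(c_j)\in\ell^2$.

A gliding hump and diagonal argument gives a further subsequence, disjoint finite intervals $I_n$, and vectors $z_n(j)\in\ell^1$ supported in $I_n$, such that

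$$\|z_n(j)\|_1=c_j,\qquad\lim_n\|x_n(j)-x(j)-z_n(j)\|_1=0\quad\text{for each }j.$$

Then $(z_n)$ satisfies (1) with $\varepsilon=0$, and $x_n-z_n\to x$ weakly.

Now let $e_{j,k}$ be the $k$-th unit vector in the $j$-th copy of $\ell^1$, and put

$$A_n=\Big\{\sum_{i=1}^ne_{j_{i-1},j_i}:1=j_0<j_1<\dots<j_n\Big\}.$$

Along a free ultrafilter on these tuples, let $i$ be the first index with $j_i\to\infty$. The summands before the $i$-th are eventually constant, and those after it tend weakly to $0$. Hence $\operatorname{wk}(A_n)\le1$.

If $K$ is weakly compact, its projection to each copy of $\ell^1$ is norm compact. Given $\varepsilon>0$, we can therefore choose $j_1,\dots,j_n$ successively so that $|y(j_{i-1},j_i)|<\varepsilon$ for all $y\in K$. The corresponding point of $A_n$ is at distance at least $(1-\varepsilon)\sqrt n$ from $K$. So $\omega(A_n)\ge\sqrt n$. ∎

## 4. Proof of Theorem B

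We use the standard triple notation of [HKPP]. Thus $P_2(e)$ is the contractive Peirce projection onto $M_2(e)$, and $s(\psi)$ is the support tripotent of $\psi\in M_*$, with $s(0)=0$. The formula $\|x\|_\psi^2=\psi\{x,x,s(\psi)\}$ defines a pre-Hilbert seminorm. By Theorem A, the three measures agree in $M_*$.

Let $(e_n)$ be pairwise orthogonal tripotents and let $x_n\in B_{M_2(e_n)}$. Then $\|\sum\alpha_nx_n\|\le\max|\alpha_n|$ for finite sums [FR, Lemma 1.3]. Hence $\varphi\mapsto(\varphi(x_n))_n$ is a contraction from $M_*$ to $\ell^1$. By Schur's theorem it maps weakly compact sets to norm compact sets. Since the $x_n$ are arbitrary,

$$\sup_{\varphi\in K}\|\varphi P_2(e_n)\|\to0\qquad\text{for every weakly compact }K\subset M_*.\tag{2}$$

Consequently, for every bounded $A$,

$$\limsup_n\sup_{\varphi\in A}|\varphi(e_n)|\le\omega(A).\tag{3}$$

The Peralta–Pfitzner splitting theorem [PP] states that every bounded sequence in $M_*$ has a subsequence $\varphi_n=y_n+z_n$, where $(y_n)$ converges weakly and the tripotents $e_n=s(z_n)$ are pairwise orthogonal. We may also assume $\|z_n\|\to\lambda$. We then call $(\varphi_n)$ a *split sequence*. Since $z_n=z_nP_2(e_n)$ and $z_n(e_n)=\|z_n\|$, (2) gives

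$$\|\varphi_nP_2(e_n)-z_n\|\to0,\qquad\varphi_n(e_n)\to\lambda.\tag{4}$$

By (3), $\lambda\le\omega(A)$ for every split sequence in $A$.

### Part 2

Take a split subsequence of the sequence in Proposition 4(b). Then $\lambda\ge c$, and hence $\lambda=c$. We have obtained $\varphi_n\in A$ and pairwise orthogonal tripotents $e_n$ with

$$\varphi_n(e_n)\to c.\tag{5}$$

Together with (3), this proves part 2.

### Part 3

Fix sequences as in (5).

(i) If $\|\psi\|=1$, averaging over signs gives

$$\sum_{n\le N}\|e_n\|_\psi^2=\operatorname{Ave}\Big\|\sum_{n\le N}\pm e_n\Big\|_\psi^2\le1.$$

So $\|e_n\|_\psi\to0$, and quantity (i) is at least $c$. This quantity vanishes on weakly compact sets by [HKPP, Theorem 11.3]. It is therefore at most $r$ whenever $A\subset K+rB_{M_*}$ with $K$ weakly compact.

(ii), (iii) Restriction to a weak\*-closed subtriple $N$ is a contraction $M_*\to N_*$, so $\omega(A|_N)\le c$. If $N$ contains every $e_n$, equality follows from (5) and from (3) applied in $N$.

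The span of the $e_n$ is an abelian subtriple. It lies in a maximal one, which is weak\*-closed by separate weak\* continuity of the triple product. Also, the weak\* sum $e=\sum e_n$ is a tripotent, and $e_n\in M_2(e)$ for all $n$.

(iv) This quantity vanishes on weakly compact sets by a theorem of Peralta [HKPP, Theorem 11.1], so it is at most $c$. Since $\sum_k|\varphi(e_k)|<\infty$ for each $\varphi$, we can pass to a subsequence with $\sum_{k>n}|\varphi_n(e_k)|\le1/n$. The tripotents $u_n=\sum_{k\ge n}e_k$ decrease weak\* to $0$, and $\varphi_n(u_n)\to c$.

### Part 1

We correct a nearly optimal approximation by a summable series of weakly compact perturbations. The first lemma is a uniform form of a result of Friedman and Russo; compare [PP2].

**Lemma 6.** *For every $\eta>0$ there is $\theta\in(0,1)$ with the following property. If $\varphi\in M_*$, $e$ is a tripotent, $\|\varphi\|\le1+\theta$ and $\operatorname{Re}\varphi(e)\ge1-\theta$, then $\|\varphi-\varphi P_2(e)\|\le\eta$.*

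*Proof.* Otherwise, take counterexamples $(\varphi_n,e_n)$ with $\theta\to0$. Choose $x_n\in B_M$ with $|\varphi_n(x_n-P_2(e_n)x_n)|>\eta$.

On the JB\*-triple $\ell^\infty(M)$ define $\Phi((v_n))=\lim_{\mathcal U}\varphi_n(v_n)$, where $\mathcal U$ is a free ultrafilter. The tripotent $e=(e_n)$ satisfies $\Phi(e)=\|\Phi\|=1$. By [FR, Proposition 1], this implies $\Phi=\Phi P_2(e)$. Evaluating at $(x_n)$ gives a contradiction. ∎

**Lemma 7.** *Let $0<\eta\le1$, take $\theta$ from Lemma 6, and put $\varepsilon=\theta\eta/2$. Suppose $A\subset(1+\varepsilon)B_{M_*}$ and $\omega(A)\le1$. Then for every $\varepsilon'>0$ there is a weakly compact $K\subset3\eta B_{M_*}$ with $A\subset K+(1+\varepsilon')B_{M_*}$.*

*Proof.* Let $\varphi_n=y_n+z_n$ be a split sequence in $A$, so that $\lambda\le1$. We claim that there is a weakly convergent sequence $(v_n)$ with

$$\limsup\|v_n\|\le\eta,\qquad\limsup\|\varphi_n-v_n\|\le1.$$

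If $\lambda>1-\theta$, take $v_n=y_n$. The first estimate follows from (4) and Lemma 6, and the second from $\lambda\le1$.

If $\lambda\le1-\theta$, take $v_n=ty_n$ with $t=\eta/2$. The first estimate holds because $\limsup\|y_n\|\le2+\varepsilon-\theta\le2$. Since $\varphi_n-v_n=(1-t)\varphi_n+tz_n$ and $t\theta=\varepsilon$,

$$\limsup\|\varphi_n-v_n\|\le(1-t)(1+\varepsilon)+t(1-\theta)\le1.$$

This proves the claim.

Put $\gamma=\min(\eta,\varepsilon'/2)$. Proposition 4(a) gives $D\subset2\eta B_{M_*}$ with $\operatorname{wk}(D)<\gamma$ and $A\subset D+(1+\varepsilon'/2)B_{M_*}$. By Theorem A, $D\subset K'+\gamma B_{M_*}$ for some weakly compact $K'$. Take $K=K'\cap3\eta B_{M_*}$. ∎

Part 1 is trivial if $c=0$, so assume $c=1$. Let $\varepsilon_n$ correspond to $\eta=2^{-n}$ in Lemma 7. Then $\varepsilon_n\to0$. We construct maps $k_n:A\to M_*$ with relatively weakly compact ranges such that, for all $\varphi\in A$,

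$$\Big\|\varphi-\sum_{j=0}^nk_j(\varphi)\Big\|\le1+\varepsilon_{n+1}\quad(n\ge0),\qquad\|k_n(\varphi)\|\le3\cdot2^{-n}\quad(n\ge1).$$

The map $k_0$ exists because $\omega(A)=1$. Given $k_0,\dots,k_{n-1}$, the set of remainders $\varphi-\sum_{j<n}k_j(\varphi)$ lies in $(1+\varepsilon_n)B_{M_*}$. It has $\omega\le1$, since it lies in the sum of $A$ and a weakly compact set. Lemma 7 supplies $k_n$.

The series $k=\sum k_n$ converges uniformly on $A$. By (F1), $k(A)$ is relatively weakly compact. Finally, $\|\varphi-k(\varphi)\|\le1$ for all $\varphi\in A$. This completes the proof of Theorem B. ∎

Below we use Akemann's theorem [A]: on bounded subsets of a von Neumann algebra, $\sigma$-strong\* convergence is uniform convergence on weakly compact subsets of the predual.

**Corollary 8.** *Let $\tau$ be a normal semifinite faithful trace on a von Neumann algebra $M$. For bounded $A\subset L^1(M,\tau)$,*

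$$\omega(A)=\inf_{p,\delta}\ \sup\{|\tau(au)|:a\in A,\ u\text{ a partial isometry},\ \tau(p(u^*u+uu^*))<\delta\},$$

*where $\delta>0$ and $p$ ranges over projections of finite trace.*

*Proof.* For the $e_n$ in (5) we have $\sum_n\tau(p(e_n^*e_n+e_ne_n^*))\le2\tau(p)$. So the right side is at least $\omega(A)$.

For the converse, direct the pairs $(p,\delta)$ by increasing $p$ and decreasing $\delta$. Positive functionals dominated by a multiple of some $\tau(p\,\cdot)$ are dense in $M_*^+$. Hence every net $(u_{p,\delta})$ satisfying the displayed constraints is $\sigma$-strong\* null. By Akemann's theorem the right side vanishes on weakly compact sets, so it is at most $\omega(A)$. ∎

## 5. Proof of Theorem C

By Theorem A, it suffices to show that $Y$ and $M_*/Y$ are L-embedded and have the SSP.

Write $(a\varphi b)(x)=\varphi(bxa)$ and $[\varphi]=|\varphi|+|\varphi^*|$ for $\varphi\in M^*$. If $\varphi$ is normal or singular, so is $[\varphi]$. Polar decomposition and the Cauchy–Schwarz inequality give

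$$\max(\|b\varphi\|,\|\varphi b\|)^2\le\|\varphi\|\,[\varphi](b^*b+bb^*).\tag{6}$$

**Cut-off elements.** The following construction is in the spirit of Havin's lemma. Given a positive singular functional $\nu$, take a contraction $a\in\mathcal A$ with $\nu(a)=\nu(1)$ and $a^j\to0$ weak\*. (If $\nu=0$, take $a=0$.) Put $b=1-a$. Then $b+b^*\ge0$ and $\nu(b^*b+bb^*)=0$. Define elements of $\mathcal A$ by

$$g_k=(1+kb)^{-1}=\frac1{k+1}\sum_{j\ge0}\Big(\frac k{k+1}\Big)^ja^j,\qquad h_k=1-g_k=kbg_k=kg_kb.$$

Expanding $1=g_k^*(1+kb)^*(1+kb)g_k$, and the analogous identity with adjoints interchanged, gives

$$g_k^*g_k+h_k^*h_k\le1,\qquad g_kg_k^*+h_kh_k^*\le1.\tag{7}$$

In particular, both $2g_k^*g_k$ and $2g_kg_k^*$ are at most $g_k+g_k^*$. The series shows that $g_k\to0$ weak\*, so $g_k\to0$ $\sigma$-strong\*. By (6), $g_k\varphi\to0$ and $\varphi g_k\to0$ in norm for every $\varphi\in M_*$.

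By (7) and a row–column factorization, $\|g_kxg_k+h_kx'h_k\|\le\max(\|x\|,\|x'\|)$. Dually,

$$\|g_k\varphi g_k\|+\|h_k\varphi h_k\|\le\|\varphi\|.\tag{8}$$

**L-embeddedness.** This step follows Ueda [U1, U2]. Let $\varphi+s\in Y^{\perp\perp}$, with $\varphi$ normal and $s$ singular, and take $\nu=[s]$. By (6), $bs=0$, so $h_ks=0$. Thus

$$h_k\varphi=h_k(\varphi+s)\in Y^{\perp\perp}\cap M_*=Y.$$

Letting $k\to\infty$ gives $\varphi\in Y$. So $Y^{\perp\perp}$ splits along the $\ell^1$-decomposition of $M^*$ into normal and singular parts. It follows that $Y$ and $M_*/Y$ are L-embedded.

**Splitting.** Let $\varphi_n=y_n+z_n$ be a split sequence in $M_*$. The functionals $|z_n|$ have pairwise orthogonal supports $p_n$. Any weak\* cluster point of $(|z_n|)$ vanishes on the projections $1-\sum_{k\ge n}p_k$, which increase to $1$. Such a cluster point is therefore singular. The same applies to $(|z_n^*|)$.

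Construct $b,g_k,h_k$ from a weak\* cluster point $\nu$ of $([z_n])$. Pass to a subsequence with $[z_n](b^*b+bb^*)\to0$. By (6), for each fixed $k$, as $n\to\infty$,

$$\|h_kz_n\|+\|z_nh_k\|\to0,\qquad\|g_kz_ng_k-z_n\|\to0.\tag{9}$$

*The space $Y$.* Suppose $\varphi_n\in Y$. Choose $k(n)\to\infty$ so slowly that $G_n=g_{k(n)}$ satisfies $\|G_nz_nG_n-z_n\|\to0$.

For any $x_n\in B_M$, the sequence $G_nx_nG_n$ is $\sigma$-strong\* null. Akemann's theorem therefore gives $\|G_ny_nG_n\|\to0$. Hence $z_n'=G_n\varphi_nG_n\in Y$ satisfies $\|z_n'-z_n\|\to0$, and $(\varphi_n-z_n')$ converges weakly in $Y$.

If $\lambda>0$, a tail of $(z_n')$ satisfies (1). If $\lambda=0$, then $(\varphi_n)$ itself converges weakly. So $Y$ has the SSP.

*The quotient.* Let $q:M_*\to M_*/Y$ be the quotient map. Lift a bounded sequence to a bounded sequence in $M_*$, split it as above, and assume $\|qz_n\|\to\mu$. The sequence $(qy_n)$ converges weakly, so we may suppose $\mu>0$.

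Since $Y$ is a bimodule, (8) also holds for the quotient norm. Together with (9) it gives, for $\varphi\in M_*$,

$$\liminf_n\|q(\varphi+z_n)\|\ge\mu-\|g_k\varphi g_k\|+\|q(h_k\varphi h_k)\|.$$

Let $k\to\infty$. By homogeneity and the triangle inequality,

$$\|w+\alpha qz_n\|\to\|w\|+|\alpha|\mu\qquad(w\in M_*/Y,\ \alpha\in\mathbb C).$$

This convergence is uniform on compact sets of pairs $(w,\alpha)$. We may thus choose $n_1<n_2<\cdots$ such that

$$\|w+\alpha qz_{n_j}\|\ge(1-2^{-j}\varepsilon)\big(\|w\|+|\alpha|\|qz_{n_j}\|\big)$$

for all $\alpha$ and all $w$ in the span of the previously chosen terms. This subsequence satisfies (1). ∎

## 6. Proof of Theorem D

### Part 1

The lower bound uses the interlacing of iterated limits familiar from the work of Krivine–Maurey and Kalton [Kal].

Let $T_n\subset\{0,1\}^{\mathbb N}$ consist of the sets with at most $n$ elements. It is a countable compact space, homeomorphic to $[0,\omega_0^n]$. For $m=(m_1<\dots<m_n)$, with $m_0=0$, and for $t=\{t_1<\dots<t_l\}\in T_n$, define

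$$f_m(t)=\max\{0\le j\le l:\ m_{i-1}<t_i\le m_i\text{ for all }1\le i\le j\}.$$

This depends only on $t\cap[1,m_n]$, so $f_m\in C(T_n)$. Let $A_n$ be the set of all the $f_m$.

**Upper bound for $\operatorname{wk}$.** We have $C(T_n)^{**}=\ell^\infty(T_n)$, and bounded weak\* convergence is pointwise convergence. Let $f$ be the limit of $f_m$ along a free ultrafilter on the tuples, and let $j$ be the first index with $m_j\to\infty$.

The function $\min(f_m,j-1)$ depends only on $m_1,\dots,m_{j-1}$. It is therefore eventually a fixed continuous function $g$, and $g=\min(f,j-1)$. Also $f\le j$, because $m_j$ eventually exceeds every element of any fixed $t$. Hence $0\le f-g\le1$, so $\|f-g-\frac12\|\le\frac12$. Thus $\operatorname{wk}(A_n)\le\frac12$.

Suppose $X$ contains $C[0,\omega_0^{\omega_0}]$ isomorphically. Then there are operators $U_n:C(T_n)\to X$ with $\|f\|\le\|U_nf\|\le L\|f\|$, where $L$ is independent of $n$. It follows that $\operatorname{wk}(U_nA_n)\le L/2$.

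**Lower bound for $\omega$.** Suppose $U_nA_n\subset K+rB_X$ with $K$ weakly compact. Choose $k_m\in K$ with $\|U_nf_m-k_m\|\le r$. For each $n$-element set $t$, Hahn–Banach gives $x_t^*\in B_{X^*}$ with $x_t^*(U_nf)=f(t)$ for all $f$. Thus

$$|x_t^*(k_m)-f_m(t)|\le r.\tag{10}$$

Fix a free ultrafilter on $\mathbb N$, and take all limits along it. For shorter increasing tuples $s$, define recursively

$$k_s=w\text{-}\lim_j k_{(s,j)}\in K,\qquad x_s^*=w^*\text{-}\lim_jx^*_{(s,j)}\in B_{X^*}.$$

By separate continuity of the pairing, applying either of the iterated limits

$$\lim_{t_1}\lim_{m_1}\cdots\lim_{t_n}\lim_{m_n},\qquad\lim_{m_1}\cdots\lim_{m_n}\lim_{t_1}\cdots\lim_{t_n}$$

to $x_t^*(k_m)$ gives the same number $\gamma=x_\varnothing^*(k_\varnothing)$. Applied to $f_m(t)$, the first gives $n$ and the second gives $0$. By (10), $|\gamma-n|\le r$ and $|\gamma|\le r$. Hence $\omega(U_nA_n)\ge n/2$, and the measures are not equivalent in $X$.

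**The two classifications.** In a reflexive space all three measures vanish. If a JBW\*-triple $M$ is not reflexive, Theorem B(2), applied to $B_{M_*}$, gives infinitely many nonzero pairwise orthogonal tripotents $e_n$. Their weak\* sums $\sum\alpha_ne_n$ form a copy of $\ell^\infty$, which contains every separable Banach space. So equivalence fails in $M$.

Let $T$ be compact and metrizable. If a derivative of finite order is empty, then $C(T)$ is finite-dimensional or isomorphic to $c_0$. Equivalence then follows from [KKS, Proposition 10.2], since it is an isomorphic invariant. Otherwise $C(T)$ contains $C[0,\omega_0^{\omega_0}]$. Both structural statements are part of the classical Bessaga–Pełczyński and Milutin classification.

### Part 2

Identify $K(\ell^2)^{**}$ with $B(\ell^2)$. On bounded sets the weak\* topology is that of entrywise convergence. It is metrizable there, so $\operatorname{wk}=\operatorname{wck}$.

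For $I\subset\mathbb N$, let $z_I$ be the compression of $z\in B(\ell^2)$ to $\ell^2(I)$. The operator $z-z_{(p,\infty)}$ has finite rank, and $\|k_{(p,\infty)}\|\to0$ for compact $k$. Therefore

$$\operatorname{dist}(z,K(\ell^2))=\lim_p\|z_{(p,\infty)}\|.\tag{11}$$

Let $A\subset K(\ell^2)$ be bounded, let $Z=\overline A^{w^*}$, and fix $r>\operatorname{wk}(A)$. Call a pair $(z,E)\in Z\times\{0,1\}^{\mathbb N}$ *admissible* if:

- (a) $\|z_I\|\le r$ for every finite interval $I$ disjoint from $E$;
- (b) $\|z_{(p,q]}\|\ge r$ whenever $p<q$ both belong to $E$.

Each instance of these conditions is closed, since it involves only finitely many entries of $z$ and coordinates of $E$. So the admissible pairs form a compact set.

Every $z\in Z$ occurs in an admissible pair. To see this, start with $p_0=0$. Let $p_j$ be the least $p>p_{j-1}$ with $\|z_{(p_{j-1},p]}\|>r$, stopping if there is none. Then take $E=\{p_1,p_2,\dots\}$.

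In every admissible pair the set $E$ is finite. Otherwise (b) and (11) would give $\operatorname{dist}(z,K(\ell^2))\ge r$.

For an admissible pair, let $S(z,E)$ be the direct sum of the compressions $z_I$ over the maximal intervals $I$ of $\mathbb N\setminus E$. By (a), $\|S(z,E)\|\le r$. Since $E$ is finite, $z-S(z,E)$ has finite rank.

The $(i,j)$ entry of $S(z,E)$ is $z_{ij}$ if the closed interval between $i$ and $j$ misses $E$, and is $0$ otherwise. Thus $S$ is weak\* continuous on the admissible pairs. Consequently

$$W=\{z-S(z,E):(z,E)\text{ admissible}\}$$

is a weak\* compact subset of $B(\ell^2)$ contained in $K(\ell^2)$. It is therefore weakly compact in $K(\ell^2)$. Since $A\subset W+rB_{K(\ell^2)}$, we obtain $\omega(A)\le r$, and hence $\omega(A)=\operatorname{wk}(A)$. ∎
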